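\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,booktabs,hyperref,mathtools}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\newton}{\Delta x^{\text{N}}}
\newcommand{\primdelta}{\delta^{\text{P}}}
\newcommand{\dualdelta}{\delta^{\text{D}}}

\title{The Exact Worst Case of a Newton Step on a Self-Concordant Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine, in every dimension, the worst-case Newton decrement, objective error, and distance to the minimizer after a full Newton step on a self-concordant function. The proof uses a low-rank secant update of the Hessian, as in nonsymmetric conic optimization, and gives a bound on the decrement that no analysis along the Newton segment can reach.
\end{abstract}

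\section{Introduction}
In 1994, Nesterov and Nemirovskii \cite{nn} based the theory of interior point methods on one estimate for Newton's method. If a self-concordant function has Newton decrement $\lambda<1$ at some point, then after a full Newton step its decrement is at most
\begin{equation}
	\label{eq:Classical}
	\left(\frac{\lambda}{1-\lambda}\right)^2 .
\end{equation}
This estimate dictates how close a path-following method must stay to the central path, and hence how fast it may move. It is not tight, and one would like to know the true worst case.

For first-order methods, such questions are answered with interpolation inequalities, as developed by Taylor, Hendrickx, and Glineur \cite{thg}. De Klerk, Glineur, and Taylor \cite{dgt} applied these techniques to Newton's method, and obtained upper bounds for self-concordant functions. Rubbens et al.\ \cite{rbhg} later found exact interpolation conditions for self-concordant functions, but only of one variable.

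The closest earlier work is by Hildebrand \cite{hildebrand}, who modeled the gradient and Hessian along the Newton segment as an optimal control problem. In one dimension, the worst-case decrement after a full step turns out to be
\begin{equation}
	\label{eq:DefPsi}
	\psi(\lambda) \coloneqq 4-\lambda^2-4\sqrt{1-\lambda^2} = \lambda^2+\tfrac12\lambda^4+O(\lambda^6).
\end{equation}
In higher dimensions, the control problem gives a larger bound, described by a differential equation with no explicit solution. Even for the best step size, this bound behaves like $\lambda^2+\frac14\lambda^4\log(1/\lambda)$. Hildebrand presents these bounds as optimal, and they are optimal for the control problem. However, that problem only sees one line segment. It leaves open whether its extremal trajectories come from functions that tend to infinity at the boundary of their domain, as all functions in interior point methods do.

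Our approach is related to a different line of research. Nonsymmetric cones have no Nesterov-Todd scaling point, and Tun\c{c}el \cite{tuncel} proposed to replace the Hessian at such a point by a matrix built from quasi-Newton updates. Myklebust and Tun\c{c}el \cite{mt} bounded matrices of this kind, and Dahl and Andersen \cite{da} implemented one in MOSEK. Badenbroek and Dahl \cite{bd} then proved polynomial complexity for an algorithm based on MOSEK's matrix. Their analysis rests on two properties. The matrix satisfies secant equations exactly, which makes the algebra linear, and it lies between two multiples of the Hessian, which controls the remaining terms. Their bounds hold near the central path. Global bounds for barriers with negative curvature were given by Dahl, Tun\c{c}el, and Vandenberghe \cite{dtv}.

In this paper, we use a matrix with the same two properties to analyze the ordinary Newton step. We show that, in every dimension, a full step from a point with decrement $\lambda<1$ leads to a point $x_+$ with
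\begin{equation*}
	\lambda(x_+)\leq\psi(\lambda), \qquad
	\|x_+-x^*\|_{x^*}\leq\psi(\lambda), \qquad
	F(x_+)-F(x^*)\leq-\lambda^2-\log(1-\lambda^2),
\end{equation*}
where $x^*$ minimizes $F$. None of these bounds can be improved. Thus, the worst case is one-dimensional after all, and the term $\lambda^4\log(1/\lambda)$ does not occur. We also find the exact worst-case objective error for every step size, and prove that the full step is the unique best step for this criterion. The region in which the decrement is guaranteed to decrease becomes $\lambda<0.728\ldots$, compared to $0.381\ldots$ for \eqref{eq:Classical} and about $0.68$ in \cite{hildebrand}. Figures from earlier work are quoted for comparison only, and no proof depends on them.

Section \ref{sec:Preliminaries} collects standard facts, and Section \ref{sec:Problem} describes the steps under consideration. We construct the scaling matrix in Section \ref{sec:Scaling}, and use it in Section \ref{sec:Step} to prove the upper bounds. Section \ref{sec:Examples} gives matching examples, and shows that the Newton segment alone is not enough. The main theorem and its consequences follow in Section \ref{sec:Analysis}.

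\section{Preliminaries}
\label{sec:Preliminaries}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard inner product and norm on $\R^n$. A positive definite matrix $H$ defines the norm $\|v\|_H\coloneqq\sqrt{\langle v,Hv\rangle}$, with dual norm $\|v\|_H^*=\|v\|_{H^{-1}}$.

\subsection{Self-Concordant Functions}
Let $D\subseteq\R^n$ be open and convex, and let $F:D\to\R$ be three times continuously differentiable with a positive definite Hessian. We abbreviate $\|v\|_x\coloneqq\|v\|_{F''(x)}$. We call $F$ \emph{self-concordant} if
\begin{equation}
	\label{eq:DefSC}
	|F'''(x)[v,v,v]|\leq2\|v\|_x^3 \qquad\text{for all } x\in D,\ v\in\R^n,
\end{equation}
and $F$ has the \emph{barrier property}: $F(x)\to\infty$ whenever $x$ approaches a boundary point of $D$. Adding a linear function preserves self-concordance.

Let $\omega(r)\coloneqq r-\log(1+r)$ and $\omega_*(r)\coloneqq-r-\log(1-r)$, so that $\rho r-\omega(r)\leq\omega_*(\rho)$ for $r\geq0$ and $\rho\in[0,1)$. The following facts can be found in \cite[Section 5.1]{nesterov}. First,
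\begin{equation}
	\label{eq:Trilinear}
	|F'''(x)[u,v,v]|\leq2\|u\|_x\|v\|_x^2 .
\end{equation}
Second, let $x\in D$, $z\in\R^n$, and $r=\|z-x\|_x$. If $r<1$, then $z\in D$ and
\begin{equation}
	\label{eq:Upper}
	\langle F'(z)-F'(x),z-x\rangle\leq\frac{r^2}{1-r}, \qquad F(z)\leq F(x)+\langle F'(x),z-x\rangle+\omega_*(r).
\end{equation}
Third, for any $z\in D$,
\begin{equation}
	\label{eq:Lower}
	\langle F'(z)-F'(x),z-x\rangle\geq\frac{r^2}{1+r}, \qquad F(z)\geq F(x)+\langle F'(x),z-x\rangle+\omega(r).
\end{equation}

The \emph{Newton decrement} is $\lambda(x)\coloneqq\|F'(x)\|_x^*$. If $\lambda(x)<1$ at some point, then \eqref{eq:Lower} and the barrier property show that all sublevel sets of $F$ are compact subsets of $D$. In that case, $F$ has a unique minimizer $x^*$.

\subsection{Secant Equations and the L\"owner Order}
For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. The next lemma describes how far a matrix has to move in this order to satisfy a secant equation. It is in the spirit of Davidon's optimally conditioned updates \cite{davidon}.

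\begin{lemma}
	\label{lemma:Secant}
	Let $H$ be positive definite, and let $u,v\in\R^n$ satisfy $\langle u,v\rangle>0$. Suppose $(\|v-Hu\|_H^*)^2\leq4\sinh^2(\sigma)\langle u,v\rangle$ for some $\sigma\geq0$. Then, there is a symmetric matrix $W$ such that $W-H$ has rank at most two,
	\begin{equation*}
		Wu=v, \qquad\text{and}\qquad e^{-2\sigma}H\preceq W\preceq e^{2\sigma}H.
	\end{equation*}
\end{lemma}
\begin{proof}
	Replacing $u$ by $H^{1/2}u$ and $v$ by $H^{-1/2}v$, we may assume $H=I$. The hypothesis then reads
	\begin{equation*}
		\tau\coloneqq\frac{\|u\|^2+\|v\|^2}{\langle u,v\rangle}\leq e^{2\sigma}+e^{-2\sigma}.
	\end{equation*}
	Let $W$ be the identity on the orthogonal complement of $L\coloneqq\operatorname{span}\{u,v\}$. If $v=wu$ for a scalar $w$, let $W$ act on $L$ as multiplication by $w$, and note that $w+1/w=\tau$. Otherwise, let $u_\perp$ be $u$ rotated by a right angle in the plane $L$, and let $W$ act on $L$ as
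	\begin{equation*}
		\frac{vv^\top+u_\perp u_\perp^\top}{\langle u,v\rangle}.
	\end{equation*}
	This maps $u$ to $v$, and has determinant one and trace $\tau$ on $L$. In both cases, each eigenvalue $w$ of $W$ on $L$ is positive and satisfies $w+1/w=\tau$. It therefore lies in $[e^{-2\sigma},e^{2\sigma}]$.
\end{proof}

\section{Problem Statement}
\label{sec:Problem}

\subsection{Newton Steps}
Fix $x\in D$, and let $\newton\coloneqq-F''(x)^{-1}F'(x)$ be the Newton direction, so that $\|\newton\|_x=\lambda(x)$. To treat full, damped, and inexact steps together, we consider an arbitrary step $x_+\coloneqq x+\Delta x$ and define
\begin{equation*}
	p\coloneqq\|\Delta x-\newton\|_x \qquad\text{and}\qquad q\coloneqq\|\Delta x+\newton\|_x.
\end{equation*}
We make two assumptions.
\begin{enumerate}[label=(A\arabic*)]
	\item \label{ass:Nonzero} $\lambda(x)>0$
	\item \label{ass:Short} $p+q<2$.
\end{enumerate}
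By the triangle inequality, \ref{ass:Short} implies $\|\Delta x\|_x<1$ and $\lambda(x)<1$. Hence, $x_+\in D$ and $x^*$ exists. Our bounds will depend on the step only through
\begin{equation}
	\label{eq:DefTheta}
	\theta\coloneqq\tfrac12\sqrt{(2-p)^2-q^2}\in(0,1).
\end{equation}
For the full step $\Delta x=\newton$, we have $\theta=\sqrt{1-\lambda(x)^2}$.

\subsection{The Gap Function}
The decrement at $x_+$ is hard to bound directly, because it involves the Hessian at $x_+$. We will instead bound
\begin{equation*}
	\Gamma(y)\coloneqq\sup_{z\in D}\,\langle F'(z),y-z\rangle
\end{equation*}
at $y=x_+$. This is the dual gap function from the theory of variational inequalities, and also Fitzpatrick's function \cite{fitzpatrick} of $F'$ evaluated at $(y,0)$. It involves gradients only, but at all points of $D$. We therefore need a scaling matrix for pairs of points that may be far apart. Table \ref{tab:Structure} summarizes the resulting bounds.

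\begin{table}[ht]
	\centering
	\begin{tabular}{llll}
		\toprule
		Quantity & Upper bound & Proof & Exact for $\Delta x=\alpha\newton$ when\\
		\midrule
		$F(x_+)-F(x^*)$ & $\omega_*(1-\theta^2)$ & Lemmas \ref{lemma:Gap} and \ref{lemma:Conversion}\ref{item:Value} & $0\leq\alpha<1/\lambda(x)$\\
		$\lambda(x_+)$ & $(2-\theta)^2-1$ & Lemmas \ref{lemma:Gap} and \ref{lemma:Conversion}\ref{item:Decrement} & $1\leq\alpha<1/\lambda(x)$\\
		$\|x_+-x^*\|_{x^*}$ & $(2-\theta)^2-1$ & Lemmas \ref{lemma:Gap} and \ref{lemma:Conversion}\ref{item:Distance} & $0\leq\alpha\leq1$\\
		\bottomrule
	\end{tabular}
	\caption{The three measures of progress and their bounds}
	\label{tab:Structure}
\end{table}

\section{Scaling Matrix}
\label{sec:Scaling}
For $x,z\in D$, let
\begin{equation*}
	\primdelta\coloneqq z-x, \qquad \dualdelta\coloneqq F'(z)-F'(x), \qquad \gamma\coloneqq\langle\primdelta,\dualdelta\rangle.
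\end{equation*}
We look for a matrix $W$ close to $F''(x)$ with $W\primdelta=\dualdelta$. By Lemma \ref{lemma:Secant}, this requires a bound on the residual $\dualdelta-F''(x)\primdelta$. The same residual is central in \cite{mt,bd}, where it is estimated by Taylor's theorem for $\|\primdelta\|_x<1$. We will bound it for all $z\in D$.

The first lemma is modeled on the nearest point property of sets with positive reach, due to Federer \cite{federer}. Here, the set is the graph of $F'$, and the squared Euclidean distance is replaced by an indefinite quadratic form. The proof is an argument of mountain pass type.

\begin{lemma}
	\label{lemma:GlobalMinimum}
	Let $F$ be self-concordant on $D$. Let $x\in D$ and $\|a\|_x<1$, and set $y\coloneqq x+a$ and $s\coloneqq F'(x)-F''(x)a$. Then, $x$ minimizes
	\begin{equation*}
		\varphi(z)\coloneqq\langle F'(z)-s,z-y\rangle
	\end{equation*}
	over $z\in D$.
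\end{lemma}
\begin{proof}
	The function $\varphi$ is twice continuously differentiable, with
	\begin{equation*}
		\varphi'(z)=F'(z)-s+F''(z)(z-y) \qquad\text{and}\qquad \varphi''(z)=2F''(z)+F'''(z)[z-y].
	\end{equation*}
	At any critical point $z$, the first formula gives $\varphi(z)=-\|z-y\|_z^2$. By \eqref{eq:Trilinear}, the second gives $\varphi''(z)\succeq2(1-\|z-y\|_z)F''(z)$. Hence, $\varphi''$ is positive definite at every critical point where $\varphi>-1$. The point $x$ is such a point, since $\varphi'(x)=0$ and $\varphi(x)=-\|a\|_x^2$.

	Next, we show that $\varphi$ has compact sublevel sets. Since $y\in D$, convexity implies
	\begin{equation*}
		\varphi(z)\geq F(z)-F(y)-\langle s,z-y\rangle.
	\end{equation*}
	The right hand side is a self-concordant function of $z$ whose decrement at $x$ is $\|a\|_x<1$. Its sublevel sets are therefore compact subsets of $D$, and so are those of $\varphi$.

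	Now consider the gradient flow $\dot z=-\varphi'(z)$. Every trajectory stays in a compact subset of $D$. It therefore exists for all positive times and has a limit point, and all its limit points are critical. Let $V$ be the set of starting points whose trajectory enters $\{z:\varphi(z)<\varphi(x)\}$. This set is open, by continuous dependence on the starting point.

	For each critical point $c$ with $\varphi(c)>-1$, let $U_c$ be the set of starting points whose trajectory converges to $c$. Because $\varphi''(c)$ is positive definite, $c$ attracts a neighborhood of itself. Thus, $U_c$ is open, and any trajectory with limit point $c$ converges to $c$.

	A trajectory that starts outside $V$ has a limit point $c$ with $\varphi(c)\geq\varphi(x)>-1$, so it starts in $U_c$. Hence, $V$ and the sets $U_c$ cover $D$. The set $U_x$ contains $x$, and is disjoint from $V$ and from every other $U_c$. Its complement in $D$ is therefore open. Since $D$ is connected, $U_x=D$, and $V$ is empty.
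\end{proof}

With this lemma, the scaling matrix and its bounds follow quickly.

\begin{theorem}
	\label{thm:Scaling}
	Let $F$ be self-concordant on $D$, and let $x,z\in D$. Then,
	\begin{equation}
		\label{eq:Residual}
		\|\dualdelta-F''(x)\primdelta\|_x^*\leq\gamma.
	\end{equation}
	Moreover, define $\sigma\geq0$ by $2\sinh\sigma=\sqrt\gamma$. There is a symmetric matrix $W$, differing from $F''(x)$ by a matrix of rank at most two, such that
	\begin{equation}
		\label{eq:Sandwich}
		W\primdelta=\dualdelta \qquad\text{and}\qquad e^{-2\sigma}F''(x)\preceq W\preceq e^{2\sigma}F''(x).
	\end{equation}
\end{theorem}
\begin{proof}
	For any $a$ with $\|a\|_x<1$, the function in Lemma \ref{lemma:GlobalMinimum} satisfies
	\begin{equation*}
		0\leq\varphi(z)-\varphi(x)=\langle\dualdelta+F''(x)a,\primdelta-a\rangle+\|a\|_x^2=\gamma-\langle\dualdelta-F''(x)\primdelta,a\rangle.
	\end{equation*}
	Taking the supremum over $a$ proves \eqref{eq:Residual}. If $z=x$, take $W=F''(x)$. Otherwise $\gamma>0$, and Lemma \ref{lemma:Secant} applies because $\gamma^2=4\sinh^2(\sigma)\gamma$.
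\end{proof}

For $F(x)=-\log x$, we have $W=1/(xz)$ and $e^{2\sigma}=\max\{x/z,z/x\}$. The constants in \eqref{eq:Sandwich} are therefore sharp for every value of $\gamma$.

\section{Properties of the Step}
\label{sec:Step}

\subsection{Gap After the Step}
The secant equation lets us write $F'(z)$ as a linear expression in $z-x$, and the L\"owner bounds then reduce the estimate of $\Gamma(x_+)$ to a scalar problem.

\begin{lemma}
	\label{lemma:Gap}
	Let $F$ be self-concordant on $D$, and pick $x\in D$ and $\Delta x$ such that \ref{ass:Nonzero} and \ref{ass:Short} hold. Then, $\Gamma(x_+)\leq(1-\theta)^2$.
\end{lemma}
\begin{proof}
	After a linear change of variables, we may assume $F''(x)=I$. Write $g\coloneqq F'(x)$ and $h\coloneqq\Delta x$. Then, $p=\|h+g\|$, $q=\|h-g\|$, and $\langle g,h\rangle=\frac14(p^2-q^2)$. Let $z\in D$, and take $W$ and $\sigma$ from Theorem \ref{thm:Scaling}. By the secant equation,
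	\begin{equation*}
		\langle F'(z),x_+-z\rangle=\langle g+W\primdelta,h-\primdelta\rangle
		=\langle g,h\rangle+\langle W^{1/2}\primdelta,W^{1/2}h-W^{-1/2}g\rangle-\gamma.
	\end{equation*}
	We have $\|W^{1/2}\primdelta\|=\sqrt\gamma=2\sinh\sigma$. Moreover,
	\begin{equation*}
		W^{1/2}h-W^{-1/2}g=\tfrac12(W^{1/2}+W^{-1/2})(h-g)+\tfrac12(W^{1/2}-W^{-1/2})(h+g).
	\end{equation*}
	The eigenvalues of $W^{1/2}$ lie in $[e^{-\sigma},e^\sigma]$, so this vector has norm at most $q\cosh\sigma+p\sinh\sigma$. By the Cauchy-Schwarz inequality,
	\begin{align*}
		\langle F'(z),x_+-z\rangle
		&\leq\tfrac14(p^2-q^2)+2\sinh\sigma\,(q\cosh\sigma+p\sinh\sigma)-4\sinh^2\sigma\\
		&=\tfrac14(p^2-q^2)+2-p-\tfrac12\left[(2-p-q)e^{2\sigma}+(2-p+q)e^{-2\sigma}\right]\\
		&\leq\tfrac14(p^2-q^2)+2-p-2\theta,
	\end{align*}
	where the last step uses \ref{ass:Short} and the inequality of arithmetic and geometric means. Since $\theta^2=1-p+\frac14(p^2-q^2)$, the final expression equals $(1-\theta)^2$.
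\end{proof}

\subsection{Value, Decrement, and Distance}
It remains to pass from the gap function to the usual measures of progress. Each of these arguments takes place on a single line.

\begin{lemma}
	\label{lemma:Conversion}
	Let $F$ be self-concordant on $D$ with minimizer $x^*$. Let $y\in D$ satisfy $\Gamma(y)\leq\rho^2$ for some $\rho\in(0,1)$. Then,
	\begin{enumerate}[label=(\roman*)]
		\item \label{item:Value} $F(y)-F(x^*)\leq\omega_*(2\rho-\rho^2)$
		\item \label{item:Decrement} $\lambda(y)\leq2\rho+\rho^2$
		\item \label{item:Distance} $\|y-x^*\|_{x^*}\leq2\rho+\rho^2$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	We may assume $y\neq x^*$.

	\ref{item:Value}: Let $z_t\coloneqq x^*+t(y-x^*)$ and $f(t)\coloneqq F(z_t)$. The function $(1-t)f'(t)=\langle F'(z_t),y-z_t\rangle$ vanishes at $t=0$ and $t=1$, and is positive in between. Let $t\in(0,1)$ maximize it, with value $\rho_0^2$, where $0<\rho_0\leq\rho$. Write $z\coloneqq z_t$. Optimality of $t$ gives $f'(t)=(1-t)f''(t)$, and therefore
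	\begin{equation*}
		\|y-z\|_z^2=(1-t)^2f''(t)=\rho_0^2.
	\end{equation*}
	Thus, \eqref{eq:Upper} shows $F(y)-F(z)\leq\rho_0^2+\omega_*(\rho_0)$. With $r\coloneqq\|x^*-z\|_z=t\sqrt{f''(t)}$, we also have $\langle F'(z),z-x^*\rangle=tf'(t)=\rho_0r$. Hence, \eqref{eq:Lower} shows $F(z)-F(x^*)\leq\rho_0r-\omega(r)\leq\omega_*(\rho_0)$. Adding the two bounds,
	\begin{equation*}
		F(y)-F(x^*)\leq\rho^2+2\omega_*(\rho)=\omega_*(2\rho-\rho^2).
	\end{equation*}

	\ref{item:Decrement}: Pick $v$ with $\|v\|_y=1$ and $\langle F'(y),v\rangle=\lambda(y)$. Let $z\coloneqq y-tv$, where $t\coloneqq\rho/(1+\rho)$. By \eqref{eq:Upper}, $z\in D$ and
	\begin{equation*}
		\rho^2\geq\langle F'(z),tv\rangle\geq t\lambda(y)-\frac{t^2}{1-t}.
	\end{equation*}
	Therefore, $\lambda(y)\leq\rho^2/t+t/(1-t)=2\rho+\rho^2$.

	\ref{item:Distance}: Let $R\coloneqq\|y-x^*\|_{x^*}$, and assume $R>\rho$, since otherwise there is nothing to prove. For $z\coloneqq x^*+(\rho/R)(y-x^*)$, it follows from \eqref{eq:Lower} and $F'(x^*)=0$ that
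	\begin{equation*}
		\rho^2\geq\langle F'(z),y-z\rangle=\frac{R-\rho}{\rho}\langle F'(z),z-x^*\rangle\geq\frac{(R-\rho)\rho}{1+\rho}.
	\end{equation*}
	This rearranges to $R\leq2\rho+\rho^2$.
\end{proof}

\section{Worst-Case Examples}
\label{sec:Examples}

\subsection{Functions of One Variable}
\label{subsec:Univariate}
Fix $\lambda\in(0,1)$ and $0\leq\alpha<1/\lambda$, and let $r\coloneqq\alpha\lambda$. For the step $\Delta x=\alpha\newton$, we have $p=|1-\alpha|\lambda$ and $q=(1+\alpha)\lambda$. Thus, \ref{ass:Short} holds, and \eqref{eq:DefTheta} becomes
\begin{equation}
	\label{eq:ThetaAlpha}
	\theta^2=\begin{cases}(1-\lambda)(1+r)&\text{if }\alpha\leq1\\(1+\lambda)(1-r)&\text{if }\alpha\geq1.\end{cases}
\end{equation}
The examples below have $x=0$, $F'(0)=-\lambda$, and $F''(0)=1$, so that $x_+=r$. They extend to $\R^n$ by adding $\frac12\sum_{i\geq2}z_i^2$. The example for the decrement is the known univariate worst case \cite{hildebrand}.

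\begin{lemma}
	\label{lemma:Examples}
	Let $\lambda$, $\alpha$, and $\theta$ be as above. Among self-concordant functions of one variable with $\lambda(x)=\lambda$,
	\begin{enumerate}[label=(\roman*)]
		\item \label{item:ExValue} $F(x_+)-F(x^*)$ can equal $\omega_*(1-\theta^2)$
		\item \label{item:ExDecrement} if $\alpha\geq1$, then $\lambda(x_+)$ can be arbitrarily close to $(2-\theta)^2-1$
		\item \label{item:ExDistance} if $\alpha\leq1$, then $\|x_+-x^*\|_{x^*}$ can be arbitrarily close to $(2-\theta)^2-1$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	\ref{item:ExValue}: Consider
	\begin{equation}
		\label{eq:TwoLogs}
		F_1(z)\coloneqq(1-\lambda)z-\log(1+z) \qquad\text{and}\qquad F_2(z)\coloneqq-(1+\lambda)z-\log(1-z).
	\end{equation}
	For both functions, the objective error at $z$ is $Y-1-\log Y$, where $Y=(1-\lambda)(1+z)$ for $F_1$ and $Y=(1+\lambda)(1-z)$ for $F_2$. Use $F_1$ if $\alpha\leq1$, and $F_2$ otherwise.

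	For the other parts, we prescribe $F''=\phi^{-2}$ on the interval where a function $\phi$ is positive. If $\phi$ is smooth and $|\phi'|\leq1$, then \eqref{eq:DefSC} holds. The barrier property holds as well, because $\phi$ is at most the distance to any finite endpoint. We use functions $\phi(z)=m\pm|z-z_0|$. These are limits of the smooth functions $\phi_\epsilon(z)=m\pm\sqrt{(z-z_0)^2+\epsilon^2}$, for which we set $F'(0)=-\lambda/\phi_\epsilon(0)$. All quantities below are continuous at $\epsilon=0$, so it suffices to compute their limits.

	\ref{item:ExDecrement}: Take $m\coloneqq\theta/(1+\lambda)$, $z_0\coloneqq1-m$, and $\phi(z)\coloneqq m+|z-z_0|$. Since $1-r=\theta m\leq m\leq1$, we have $0\leq z_0\leq r$. Hence, $\phi(0)=1$ and $\phi(r)=2m-(1-r)$. Integration gives $F'(r)=2/m-(1+\lambda)-1/\phi(r)$, so
	\begin{equation*}
		F'(r)\phi(r)=\left(\frac2m-(1+\lambda)\right)\bigl(2m-(1-r)\bigr)-1=(2-\theta)^2-1.
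	\end{equation*}
	The absolute value of the left hand side is $\lambda(x_+)$.

	\ref{item:ExDistance}: Take $m\coloneqq\theta/(1-\lambda)\geq1$, $z_0\coloneqq m-1$, and $\phi(z)\coloneqq m-|z-z_0|$. Then, $\phi(0)=1$ and $F'(z_0)=1-\lambda-1/m\leq0$, so $x^*\geq z_0$. For $z\geq z_0$, we have $F'(z)=1-\lambda-2/m+1/\phi(z)$. Therefore, $1/\phi(x^*)=2/m-(1-\lambda)$ and $x^*=2m-1-\phi(x^*)$, which gives
	\begin{equation*}
		\frac{x^*-r}{\phi(x^*)}=\bigl(2m-(1+r)\bigr)\left(\frac2m-(1-\lambda)\right)-1=(2-\theta)^2-1. \qedhere
	\end{equation*}
\end{proof}

\subsection{The Role of the Barrier Property}
Lemma \ref{lemma:GlobalMinimum} uses $F$ away from the Newton segment. We now show that this cannot be avoided. The example reproduces the logarithmic term of \cite{hildebrand}, and so explains the difference between that bound and ours. Drori \cite{drori} found a similar effect for smooth convex functions on open sets.

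\begin{lemma}
	\label{lemma:Segment}
	For all sufficiently small $\lambda>0$, there are an open convex set $D\subset\R^2$, a smooth function $F$ on $D$ with positive definite Hessian that satisfies \eqref{eq:DefSC}, and a point $x\in D$ with $\lambda(x)=\lambda$, such that $x_+=x+\newton\in D$ and
	\begin{equation*}
		\lambda(x_+)\geq\lambda^2+\tfrac14\lambda^4\log(1/\lambda)-O(\lambda^4).
	\end{equation*}
\end{lemma}
\begin{proof}
	On a neighborhood of $[0,\lambda]$, define $a$ and $b$ by $a(0)=b(0)=0$ and
	\begin{equation*}
		a'(t)=\frac{\lambda^2}{2(\lambda+\lambda^2-t)}, \qquad b'(t)=\sqrt{1-\lambda^2-a'(t)^2}.
	\end{equation*}
	Note that $0<a'\leq\frac12$ on $[0,\lambda]$. Let
	\begin{equation*}
		m\coloneqq\sqrt{1+4a^2+4b^2} \qquad\text{and}\qquad H\coloneqq\begin{bmatrix}m+2a&2b\\2b&m-2a\end{bmatrix}.
	\end{equation*}
	Then, $H(0)=I$ and $\det H=1$, and $H_{11}\geq1$ on $[0,\lambda]$. The matrix $H^{-1}H'$ has real eigenvalues, trace zero, and determinant $(m')^2-4(1-\lambda^2)$. Its eigenvalues therefore lie in $(-2,2)$.

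	Define
	\begin{equation*}
		F(t,u)\coloneqq f_0(t)+uf_1(t)+\tfrac12u^2H_{22}(t)+\tfrac16u^3f_3(t),
	\end{equation*}
	where $f_0''=H_{11}$, $f_0'(0)=-\lambda$, $f_1'=H_{12}$, and $f_1(0)=0$. On the line $u=0$, we have $F''=H$ and $F'''[e_1]=H'$. Choose $f_3$ such that $\operatorname{tr}(H^{-1}F'''[e_2])=0$ on this line, which is a linear equation in $f_3$ with coefficient $H_{11}>0$.

	The cubic form $F'''$ is now trace-free with respect to $H$. In $H$-orthonormal coordinates, identified with $\mathbb{C}$, it therefore equals $v\mapsto\operatorname{Re}(cv^3)$ for some $c\in\mathbb{C}$. The matrix $F'''[w]$ then has eigenvalues $\pm|c|$ for every unit vector $w$. Taking $w=e_1/\sqrt{H_{11}}$ shows $|c|<2$. Thus, \eqref{eq:DefSC} holds strictly on $[0,\lambda]\times\{0\}$, and by continuity on a convex neighborhood $D$ of this segment.

	The Newton step from $x=(0,0)$ ends at $x_+=(\lambda,0)$. Let $L\coloneqq\log(1/\lambda)$. Since $b'=1-\frac12(a')^2+O(\lambda^2+(a')^4)$,
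	\begin{equation*}
		f_1(\lambda)=2\int_0^\lambda(\lambda-t)b'(t)\,\mathrm{d}t=\lambda^2-\tfrac14\lambda^4L+O(\lambda^4).
	\end{equation*}
	Moreover, $H_{22}(\lambda)=1-\lambda^2L+O(\lambda^2)$. The claim follows from
	\begin{equation*}
		\lambda(x_+)\geq\frac{\langle F'(x_+),e_2\rangle}{\|e_2\|_{x_+}}=\frac{f_1(\lambda)}{\sqrt{H_{22}(\lambda)}}. \qedhere
	\end{equation*}
\end{proof}

For small $\lambda$, this lower bound exceeds $\psi(\lambda)$. Hence, no argument that uses \eqref{eq:DefSC} only near the Newton segment can prove $\lambda(x_+)\leq\psi(\lambda)$.

\section{Complexity Analysis}
\label{sec:Analysis}

\subsection{Exact Worst Case}
We can now state the main result.

\begin{theorem}
	\label{thm:Main}
	Let $F$ be self-concordant on $D\subseteq\R^n$, and let $x\in D$ have decrement $\lambda\in(0,1)$. Let $x_+=x+\alpha\newton$ with $0\leq\alpha<1/\lambda$, and define $\theta$ by \eqref{eq:ThetaAlpha}. Then,
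	\begin{align}
		F(x_+)-F(x^*)&\leq\omega_*(1-\theta^2), \label{eq:MainValue}\\
		\lambda(x_+)&\leq(2-\theta)^2-1, \label{eq:MainDecrement}\\
		\|x_+-x^*\|_{x^*}&\leq(2-\theta)^2-1. \label{eq:MainDistance}
	\end{align}
	For every $n\geq1$ and $\lambda\in(0,1)$, the bound \eqref{eq:MainValue} is best possible for all these $\alpha$, the bound \eqref{eq:MainDecrement} for $\alpha\geq1$, and the bound \eqref{eq:MainDistance} for $\alpha\leq1$. In particular, the exact worst cases for the full Newton step are $\omega_*(\lambda^2)$, $\psi(\lambda)$, and $\psi(\lambda)$, respectively.
\end{theorem}
\begin{proof}
	Apply Lemma \ref{lemma:Gap}, and then Lemma \ref{lemma:Conversion} with $\rho=1-\theta$. Sharpness is Lemma \ref{lemma:Examples}.
\end{proof}

No other use of the same information gives a better guarantee on the objective error than the full step.

\begin{corollary}
	\label{cor:Minimax}
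	Fix $x\in\R^n$ and values of $F(x)$, $F'(x)$, and $F''(x)$ with decrement $\lambda\in(0,1)$. For every $y\neq x+\newton$, there is a self-concordant function with these values such that $y\notin D$ or $F(y)-F(x^*)>\omega_*(\lambda^2)$.
\end{corollary}
\begin{proof}
	We may assume $x=0$, $F(0)=0$, $F'(0)=-\lambda e_1$, and $F''(0)=I$. Both functions in \eqref{eq:TwoLogs}, extended by $\frac12\sum_{i\geq2}z_i^2$, have these values. Use $F_1$ if $y_1\leq\lambda$, and $F_2$ otherwise. If $y\in D$, the objective error is $Y-1-\log Y+\frac12\sum_{i\geq2}y_i^2$, where $Y\leq1-\lambda^2$ with equality only if $y_1=\lambda$. The claim follows because $Y-1-\log Y$ is strictly decreasing on $(0,1]$.
\end{proof}

\subsection{Inexact and Proximal Steps}
The same bounds cover two common variants. The first includes every step $\Delta x=-M^{-1}F'(x)$ with $(1+\eta)^{-1}F''(x)\preceq M\preceq(1+\eta)F''(x)$.

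\begin{corollary}
	\label{cor:Inexact}
	Let $F$ be self-concordant, and let $x\in D$ have decrement $\lambda>0$. Suppose $\|\Delta x-\newton\|_x\leq\eta\lambda$ and $(1+\eta)\lambda<1$. Then, \eqref{eq:MainValue}--\eqref{eq:MainDistance} hold for $x_+=x+\Delta x$ with $\theta^2=(1+\lambda)(1-(1+\eta)\lambda)$. The first two bounds are best possible.
\end{corollary}
\begin{proof}
	We have $p\leq\eta\lambda$ and $q\leq(2+\eta)\lambda$. The quantity \eqref{eq:DefTheta} decreases in $p$ and $q$, and the three bounds decrease in $\theta$. Now apply Lemmas \ref{lemma:Gap} and \ref{lemma:Conversion}. For sharpness, take $\alpha=1+\eta$ in Lemma \ref{lemma:Examples}.
\end{proof}

The second variant is the proximal Newton method, studied by Tran-Dinh, Kyrillidis, and Cevher \cite{tkc}. For a proper closed convex function $G$, its step from $x\in D$ is
\begin{equation*}
	x_+\coloneqq\operatorname*{argmin}_z\left\{\langle F'(x),z-x\rangle+\tfrac12\|z-x\|_x^2+G(z)\right\}.
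\end{equation*}

\begin{corollary}
	\label{cor:Proximal}
	Let $F$ be self-concordant, and let $x_+$ and $x_{++}$ be the next two proximal Newton iterates from $x$. If $\lambda\coloneqq\|x_+-x\|_x\in(0,1)$, then
	\begin{equation*}
		(F+G)(x_+)-\inf(F+G)\leq\omega_*(\lambda^2) \qquad\text{and}\qquad \|x_{++}-x_+\|_{x_+}\leq\psi(\lambda).
	\end{equation*}
	Both bounds are best possible.
\end{corollary}
\begin{proof}
	The vector $\xi\coloneqq-F'(x)-F''(x)(x_+-x)$ is a subgradient of $G$ at $x_+$. The function $\tilde F\coloneqq F+\langle\xi,\cdot\rangle$ has decrement $\lambda$ at $x$, and its full Newton step ends at $x_+$. For any $z\in D$, we have $(F+G)(x_+)-(F+G)(z)\leq\tilde F(x_+)-\tilde F(z)$, so the first bound follows from Theorem \ref{thm:Main}.

	Let $h\coloneqq x_{++}-x_+$. Then, $-F'(x_+)-F''(x_+)h$ is a subgradient of $G$ at $x_{++}$. Monotonicity of the subdifferential and Theorem \ref{thm:Main} give $\|h\|_{x_+}^2\leq-\langle\tilde F'(x_+),h\rangle\leq\psi(\lambda)\|h\|_{x_+}$. For sharpness, take $G=0$.
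\end{proof}

\subsection{Region of Quadratic Convergence}
Squaring shows that $\psi(\lambda)<\lambda$ if and only if $\lambda^3+2\lambda^2+9\lambda<8$, which means $\lambda<\lambda^*=0.728\ldots$ By Theorem \ref{thm:Main}, $\lambda^*$ is the exact threshold below which a full step must reduce the decrement. Moreover,
\begin{equation*}
	\frac{\psi(\lambda)}{\lambda^2}=\frac{4}{1+\sqrt{1-\lambda^2}}-1
\end{equation*}
is increasing. If the initial decrement satisfies $0<\lambda_0<\lambda^*$, induction therefore bounds the decrement after $k$ full steps by $\lambda_0(\psi(\lambda_0)/\lambda_0)^{2^k-1}$. The same holds for the lengths of proximal Newton steps.

\subsection{Path Following}
Finally, we return to interior point methods. Let $F$ be a $\nu$-self-concordant barrier, meaning that $F$ is self-concordant and $\|F'(x)\|_x^*\leq\sqrt\nu$ on $D$, where $\nu\geq1$. Let $c\neq0$ be such that $\langle c,\cdot\rangle$ attains its minimum $v^*$ on the closure of $D$. Set
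\begin{equation*}
	\beta\coloneqq\psi(\tfrac12)=\tfrac{15}{4}-2\sqrt3<0.286 \qquad\text{and}\qquad \Theta\coloneqq(\sqrt\nu+\tfrac14)^2.
\end{equation*}
It is standard \cite[Section 5.3]{nesterov} that if $t>0$ and $\|tc+F'(x)\|_x^*\leq\beta$, then
\begin{equation}
	\label{eq:DualityGap}
	t(\langle c,x\rangle-v^*)\leq\nu+\frac{(\beta+\sqrt\nu)\beta}{1-\beta}\leq\Theta.
\end{equation}

Given $x_k$, let $t_{k+1}$ be the largest $t$ with $\|tc+F'(x_k)\|_{x_k}^*=\frac12$. Let $x_{k+1}$ be the result of one full Newton step on $t_{k+1}\langle c,\cdot\rangle+F$. We measure progress in $t$ and in the objective together, an idea also used by Dvurechensky and Nesterov \cite{dn}.

\begin{theorem}
	\label{thm:PathFollowing}
	Let $F$ and $c$ be as above, and suppose $t_0>0$ and $\|t_0c+F'(x_0)\|_{x_0}^*\leq\beta$. For any $\varepsilon>0$, we have $\langle c,x_k\rangle-v^*\leq\varepsilon$ whenever
	\begin{equation*}
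		k\geq(3.06\sqrt\nu+1.3)\log\frac{\Theta}{t_0\varepsilon}.
	\end{equation*}
\end{theorem}
\begin{proof}
	By Theorem \ref{thm:Main} and induction, $\|t_kc+F'(x_k)\|_{x_k}^*\leq\beta$ and $t_{k+1}>t_k$ for all $k$. Let $\varepsilon_k\coloneqq\langle c,x_k\rangle-v^*>0$. In the inner product of $\|\cdot\|_{x_k}^*$, let $u$ and $w$ be the components of $t_kc+F'(x_k)$ and $t_{k+1}c+F'(x_k)$ in the direction of $c$. The two vectors differ by a positive multiple of $c$, so
	\begin{equation*}
		w^2-u^2\geq\tfrac14-\beta^2 \qquad\text{and}\qquad w-u\geq\tfrac12-\beta.
	\end{equation*}
	Furthermore, $(t_{k+1}-t_k)\|c\|_{x_k}^*=w-u$ and $\varepsilon_k-\varepsilon_{k+1}=\|c\|_{x_k}^*w$. Hence,
	\begin{equation*}
		(t_{k+1}-t_k)(\varepsilon_k-\varepsilon_{k+1})=\tfrac12(w^2-u^2)+\tfrac12(w-u)^2\geq\tfrac12(\tfrac12-\beta)>0.107.
	\end{equation*}
	Write $t_{k+1}=e^{2a}t_k$ and $\varepsilon_{k+1}=e^{-2b}\varepsilon_k$, where $a,b>0$. By \eqref{eq:DualityGap}, the product on the left equals
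	\begin{equation*}
		4\sinh a\sinh b\,\sqrt{t_k\varepsilon_kt_{k+1}\varepsilon_{k+1}}\leq4\Theta\sinh^2\frac{a+b}{2}\leq\Theta(e^{a+b}-1)^2.
	\end{equation*}
	Thus, $e^{a+b}\geq1+\kappa$ with $\kappa\coloneqq\sqrt{0.107/\Theta}$, and each iteration divides $\sqrt{\varepsilon_k/t_k}$ by at least $1+\kappa$. Using \eqref{eq:DualityGap} again,
	\begin{equation*}
		\varepsilon_k=\sqrt{t_k\varepsilon_k}\sqrt{\varepsilon_k/t_k}\leq\frac{\Theta}{t_0}(1+\kappa)^{-k}.
	\end{equation*}
	The claim follows from $1/\log(1+\kappa)\leq1/\kappa+\frac12\leq3.06\sqrt\nu+1.3$.
\end{proof}

The coefficient of $\sqrt\nu$ is about $7$ in the textbook analysis \cite{nesterov}, and about $4.35$ with the optimized step size of \cite{hildebrand}. The improvement to $3.06$ is due in part to the joint measure of progress, and not only to Theorem \ref{thm:Main}.

\section{Concluding Remarks}
A secant matrix with sharp L\"owner bounds, of the kind used for nonsymmetric cones, determines the exact worst case of a full Newton step in every dimension. It also determines the exact worst-case objective error for every step size.

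Two questions are not settled here. First, \eqref{eq:MainDecrement} is not claimed to be sharp for damped steps, and for larger $\lambda$ the optimally damped step of \cite{hildebrand} guarantees a smaller decrement than the full step. The step size that minimizes the worst-case decrement is therefore still unknown for $n\geq2$. Second, our bounds are exact for one step, and need not be exact when iterated. The largest $\bar\lambda$ such that Newton's method converges whenever $\lambda(x_0)<\bar\lambda$ lies between $0.728$ and $1$, and we do not know its value.

\end{document}
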